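\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mass}{\operatorname{mass}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Lines with no p-random point]{Lines in every direction with no polynomial time random point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every direction of $\R^n$, $n\ge2$, there is a line containing no polynomial time random point. This was conjectured by J.~H.~Lutz and N.~Lutz, and the best previous result required double exponential time. One martingale succeeds on all of our lines, and in the plane its capital grows with the largest possible exponent. The method also gives a punctured hyperplane through every point, and a plane circle of every radius, with no polynomial time random point.
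\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix $n\ge2$, and let $\cQ_r$ be the set of half-open dyadic cubes of side $2^{-r}$ in $[0,1)^n$. A \emph{martingale} is a function $d:\bigcup_r\cQ_r\to[0,\infty)$ such that
\[
d(Q)=2^{-n}\sum_{Q'\in\cQ_{r+1},\ Q'\subseteq Q}d(Q'),\qquad Q\in\cQ_r.
\]
For $z\in\R^n$, let $d^{(r)}(z)$ be the value of $d$ on the cube of $\cQ_r$ containing $z$ modulo $\Z^n$. It is the capital of a gambler who has made fair bets on the first $r$ binary digits of the coordinates of $z$. We say that $d$ \emph{succeeds} at $z$ if $\limsup_r d^{(r)}(z)=\infty$, and we measure the speed of success by the \emph{growth exponent}
\[
\gamma_d(z):=\limsup_{r\to\infty}\frac{\log d^{(r)}(z)}{\log r}.
\]

By Ville's theorem \cite{Ville}, a set has Lebesgue measure zero exactly when one martingale succeeds at all of its points. Resource-bounded measure \cite{Lutz,LL} restricts the cost of this martingale. We call $d$ \emph{p-computable} if $d(Q)$, $Q\in\cQ_r$, can be computed with error at most $2^{-s}$ in time $(r+s)^{O(1)}$. A set has \emph{p-measure zero} if one p-computable martingale succeeds at all of its points. A point is \emph{p-random} (polynomial time random) if no p-computable martingale succeeds at it. Allowing time $2^{2^{O(r+s)}}$ defines \emph{ee-random} points, and allowing any finite time defines \emph{computably random} points. The less time is allowed, the more points are random, and the harder it is to avoid them.

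\subsection{Lines missing random points}
Besicovitch \cite{Bes} constructed a null set containing a line in every direction. J.~H.~Lutz and N.~Lutz \cite{LL} deduced that in every direction of $\R^n$ some line has no computably random point, and they found arbitrarily long segments with no ee-random point. They conjectured that in every direction some line has no p-random point. The strongest result we know of is the following.

\begin{theorem}[Lutz, Martin and White \cite{LMW}]\label{thm_LMW}
There is a subset of $\R^2$ which contains a line in every direction and no ee-random point.
\end{theorem}

The authors of \cite{LMW} note that this extends to $\R^n$, and that even single exponential time seems to call for another approach. The obstacle is that the $\delta$-neighbourhood of a plane Kakeya set has area $\gtrsim(\log\delta^{-1})^{-1}$ \cite{Cordoba,Keich}. To multiply the capital by $m$, one must therefore bet on a union of exponentially many tubes, and the martingales of \cite{LL,LMW} list all of them.

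Our main theorem proves the conjecture.

\begin{theorem}[Main theorem]\label{thm_main}
For every $n\ge2$ there are a closed set $K\subseteq\R^n$ containing a line in every direction and a p-computable martingale $d$ such that
\[
\lim_{r\to\infty}d^{(r)}(z)=\infty\quad\text{and}\quad\gamma_d(z)\ge n-1\qquad\text{for every }z\in K.
\]
In particular, $K$ has p-measure zero, and in every direction there is a line with no p-random point.
\end{theorem}

In the plane the exponent cannot be raised, whatever resources are allowed.

\begin{theorem}\label{thm_upper}
Let $d$ be any martingale on $[0,1)^2$. For almost every direction, every line in that direction satisfies $\gamma_d(z)\le1$ at almost all of its points $z$.
\end{theorem}

\subsection{Hyperplanes and circles}
Nikodym \cite{Nikodym}, Davies \cite{Davies} and Falconer \cite{Falconer} constructed null sets containing punctured lines or hyperplanes through prescribed points. Such sets can also be given p-measure zero.

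\begin{theorem}\label{thm_Nikodym}
For every $n\ge2$ there is a p-computable martingale $d$ with the following property. Every point $P\in\R^n$ lies on a hyperplane $H$ such that $d^{(r)}(z)\to\infty$ and $\gamma_d(z)\ge1$ for all $z\in H\setminus\{P\}$.
\end{theorem}

Adding $d$ to another p-computable martingale gives the following.

\begin{corollary}
A point of $\R^n$ lies on a line with no p-random point if and only if it is not itself p-random. Every set of p-measure zero is contained in a union of hyperplanes which has p-measure zero.
\end{corollary}

Null sets containing a circle of every radius were found by Besicovitch and Rado \cite{BR} and by Kinney \cite{Kinney}. For circles we get a speed of success which Theorem \ref{thm_upper} forbids for lines.

\begin{theorem}\label{thm_circle}
There is a p-computable martingale $d$ on $[0,1)^2$ such that for every $R>0$, some circle of radius $R$ satisfies $d^{(r)}(z)\to\infty$ and $\gamma_d(z)\ge2$ at all of its points $z$.
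\end{theorem}

\subsection{Outline of the article}
In Section \ref{sec_bet} we prove a polynomial time form of the Hardy--Littlewood maximal inequality. The gambler follows only the tubes passing near the current cube. While they are few, they can be listed. Once they are many, the gambler has made a large profit and stops. This is a Calder\'on--Zygmund stopping time, arranged so that it also bounds the running time.

In Section \ref{sec_sets} we apply this to sets built digit by digit. The geometric devices there are known. Letting each digit of the slope turn a line about a slowly moving point goes back to Sawyer \cite{Sawyer} and Keich \cite{Keich}; see also \cite{BP,LMW}. For curves, the corresponding use of a moving point of tangency is due to Kolasa and Wolff \cite{KW}, and was sharpened by Yang and Zhong \cite{YZ}. We insert long pauses in this motion, during which the gambler does not need to bet. The Appendix contains the proof of Theorem \ref{thm_upper}.

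\section{Betting by retiring crowded cubes}\label{sec_bet}

We write $|\cdot|$ for the maximum norm of a vector and for the Lebesgue measure of a set. We identify $[0,1)^n$ with the torus $\R^n/\Z^n$, and $B(z,\rho)$ is the closed ball of the torus in the maximum norm. In this section all distances between points of the torus are taken in this sense, and implicit constants depend only on $n$.

Let $\Sigma=\{-1,1\}^n$ and let $m=2^p\ge4$. A \emph{chart of depth $m$} is a map $\phi:\Sigma^{4m}\to\Q^n$ such that, for $0\le i\le4m$,
\begin{equation}\label{eqn_chart}
|\phi(w)-\phi(w')|\le m2^{-i}\quad\text{whenever $w,w'$ have the same first $i$ letters.}
\end{equation}
Let $\mu=\mu_\phi$ be the distribution of $\phi(w)$ modulo $\Z^n$, where $w\in\Sigma^{4m}$ is uniformly random.

\begin{proposition}\label{prop_bet}
For each chart $\phi$ of depth $m$ and each integer $1\le L\le m^n$, there is a rational valued martingale $d=d_{\phi,L}$ with the following properties.
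\begin{enumerate}
\item\label{item_window} $d^{(r)}\equiv1$ for $r\le m$, and $d^{(r)}=d^{(3m)}$ for $r\ge3m$.
\item\label{item_time} One algorithm, given $m$, $L$, a cube $Q\in\cQ_r$ with $r\le3m$, and access to the values of $\phi$, computes $d(Q)$ exactly. Its running time is polynomial in $m$ and in the largest bit length of a value of $\phi$.
\item\label{item_gain} Suppose that $A\ge1$, $L>2^nA$, and
\begin{equation}\label{eqn_flat}
\mu(B(y,2^{-m}))\le A2^{-nm}\quad\text{for all }y.
\end{equation}
If $\mu(B(z,\rho))\ge10^nL\rho^n$ for some $\rho\in[2^{-3m},1]$, then $d^{(3m)}(z)\gtrsim L/A$.
\end{enumerate}
\end{proposition}

The rest of this section is the proof. Here ``polynomial time'' has the meaning given in \eqref{item_time}.

\subsection{Step 0}
For $0\le r\le3m$, a \emph{word of level $r$} is an element $v\in\Sigma^{r+p}$. Its \emph{children} are its $2^n$ extensions by one letter, and $\mass(v):=2^{-n(r+p)}$. Its \emph{position} $\pi(v)$ is the value of $\phi$, modulo $\Z^n$, at the word obtained by padding $v$ with the letter $(1,\dots,1)$. By \eqref{eqn_chart},
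\begin{equation}\label{eqn_near}
\phi(w)\in B(\pi(v),2^{-r})\quad\text{for every $w\in\Sigma^{4m}$ extending $v$.}
\end{equation}
In particular, the positions of all extensions of $v$ lie in this ball. Let $R(v)$ be the cube of $\cQ_r$ containing $\pi(v)$.

We declare all $m^n$ words of level $0$ \emph{active}.

\subsection{Step $r$}
Suppose that the active words of level $r$ are defined. The \emph{list} of a cube $R\in\cQ_r$ consists of the active words $v$ of level $r$ with $R(v)=R$. We call $R$ \emph{crowded} if its list has total mass at least $L|R|$. The words on the lists of crowded cubes are \emph{retired}. If $r<3m$, the active words of level $r+1$ are the children of the remaining active words of level $r$.

\begin{lemma}\label{lem_list}
The list of any $R\in\cQ_r$, $0\le r\le3m$, has mass at most $6^nL|R|$, and hence at most $6^nLm^n$ entries. It can be computed in polynomial time.
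\end{lemma}
\begin{proof}
The case $r=0$ is clear. Let $R\in\cQ_{r+1}$. By \eqref{eqn_near}, the parent of a word on the list of $R$ is on the list of one of the at most $3^n$ cubes of $\cQ_r$ equal or adjacent to the parent of $R$. That cube is not crowded. So the mass is at most $3^nL2^{-nr}=6^nL|R|$.

This also shows that the list of $R$ can be read off from the lists of those $3^n$ cubes. Six consecutive dyadic intervals have at most four parents. Therefore the lists of a block of cubes of level $r+1$, at most six cubes wide in each coordinate, are determined by the lists of such a block of level $r$. To find one list we thus compute at most $6^n$ lists on each of at most $3m+1$ levels, and each has polynomial length.
\end{proof}

\subsection{End of construction}
For $R\in\cQ_r$, define a probability density on the torus by
\[
\psi_R:=\frac1{5^n|R|}\sum_{e\in\{-2,\dots,2\}^n}1_{R+2^{-r}e}.
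\]
For every $y\in R$ we have
\begin{equation}\label{eqn_psi}
\psi_R\ge\frac1{5^n|R|}\ \text{ on }B(y,2\cdot2^{-r}),\qquad\psi_R=0\ \text{ outside }B(y,3\cdot2^{-r}).
\end{equation}
For $0\le t\le3m$, let $W_t$ consist of the words retired at levels below $t$ and the active words of level $t$. Every $w\in\Sigma^{4m}$ has exactly one prefix in $W_t$. Put
\[
g_t:=\sum_{v\in W_t}\mass(v)\,\psi_{R(v)},\qquad g:=g_{3m},\qquad G(Q):=\frac1{|Q|}\int_Qg.
\]
Then $G$ is a martingale, and $g$ is constant on the cubes of $\cQ_{3m}$.

\subsection{Computation of the averages}
We need only a rough approximation of $G$.

\begin{lemma}\label{lem_approx}
Given $Q\in\cQ_r$ with $m\le r\le3m$, one can compute in polynomial time a rational number $\tilde G(Q)$ with $|\tilde G(Q)-G(Q)|\le(5m)^{-1}$.
\end{lemma}
\begin{proof}
Let $q$ be the least integer with $2^q\ge CLm$, where $C$ is a large integer depending on $n$. Put $t=\min(r+q,3m)$ and $\tilde G(Q)=|Q|^{-1}\int_Qg_t$.

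At each level $i\le t$, only $O(2^{nq})$ cubes $R\in\cQ_i$ have $\psi_R$ not identically zero on $Q$. This number is polynomial in $m$, so Lemma \ref{lem_list} allows us to compute $\tilde G(Q)$ exactly.

If $t=3m$ there is no error, so let $t=r+q$. For an active word $v$ of level $t$, let $g^v$ be the part of the sum defining $g$ that comes from $v$ and its extensions. Then
\[
g-g_t=\sum_{v\text{ active of level }t}\bigl(g^v-\mass(v)\psi_{R(v)}\bigr).
\]
The two functions in each bracket are nonnegative and have integral $\mass(v)$. By \eqref{eqn_near} and \eqref{eqn_psi}, both vanish outside $B(\pi(v),4\cdot2^{-t})$. So the integral of the bracket over $Q$ is zero unless this ball meets $\partial Q$, and it is always at most $\mass(v)$ in absolute value. The words for which the ball meets $\partial Q$ lie on the lists of $O(2^{(n-1)q})$ cubes of $\cQ_t$. Lemma \ref{lem_list} now gives
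\[
|\tilde G(Q)-G(Q)|\lesssim2^{nr}\,2^{(n-1)q}\,L2^{-nt}=L2^{-q}.
\]
This is at most $(5m)^{-1}$ when $C$ is large enough.
\end{proof}

We turn $\tilde G$ into an exact martingale by a standard correction (compare \cite{JL}). For $R\in\cQ_m$ put $D(R)=\tilde G(R)+2$. If $Q\in\cQ_r$, $m\le r<3m$, and $Q'$ is a child of $Q$, put
\[
D(Q')=D(Q)+\tilde G(Q')-2^{-n}\sum_{Q''\text{ child of }Q}\tilde G(Q'').
\]
Then $D(Q)$ is the average of $D$ over the children of $Q$. We have $|D-G-2|\le(5m)^{-1}$ at level $m$, and each of the next $2m$ levels changes $D-G$ by at most $2(5m)^{-1}$. Hence
\begin{equation}\label{eqn_D}
G+1\le D\le G+3\quad\text{on the levels }m,\dots,3m.
\end{equation}
For $Q\in\cQ_r$ with $m\le r\le3m$, define
\[
d(Q):=D(Q)/D(R),\qquad\text{where }Q\subseteq R\in\cQ_m,
\]
and define $d$ on the other levels by \eqref{item_window}. This is a martingale. Computing one value needs $O(m)$ values of $\tilde G$, so \eqref{item_time} holds.

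\subsection{Lower bound of the capital}
It remains to prove \eqref{item_gain}. By \eqref{eqn_D}, it suffices to show that
\begin{equation}\label{eqn_two}
G(R)\le3^nA\ \text{ for all }R\in\cQ_m,\qquad\text{and}\qquad g(z)\ge5^{-n}L.
\end{equation}

Let $R\in\cQ_r$ with $r\le m$. By \eqref{eqn_near}, the mass of its list is at most the $\mu$-measure of the $2^{-r}$-neighbourhood of $R$. This neighbourhood is covered by $2^{n(m-r+1)}$ balls of radius $2^{-m}$. By \eqref{eqn_flat}, the mass is at most $2^nA|R|<L|R|$, so $R$ is not crowded. Thus all words of $W_{3m}$ have level greater than $m$.

Now let $R\in\cQ_m$. If $v\in W_{3m}$ and $\psi_{R(v)}$ is not identically zero on $R$, then \eqref{eqn_near} and \eqref{eqn_psi} show that $\phi$ sends all extensions of $v$ into the $2^{1-m}$-neighbourhood of $R$. This neighbourhood is covered by $3^n$ balls of radius $2^{-m}$. So $\int_Rg\le3^nA|R|$, which is the first half of \eqref{eqn_two}.

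For the second half, choose $0\le j\le3m$ with $2^{-j-1}<\rho\le2^{-j}$. Then
\begin{equation}\label{eqn_heavy}
\mu(B(z,2^{-j}))>5^nL2^{-nj}.
\end{equation}
We claim that for some $r\le j$, a crowded cube $R\in\cQ_r$ meets $B(z,2\cdot2^{-r})$. Suppose not, and take any $w$ with $\phi(w)\in B(z,2^{-j})$. For each $r\le j$, its prefix $v$ of level $r$ has $\pi(v)\in B(z,2\cdot2^{-r})$, so $R(v)$ is not crowded. Hence its prefix of level $j$ is active, and lies on the list of one of the at most $5^n$ cubes of $\cQ_j$ meeting $B(z,2\cdot2^{-j})$. None of these cubes is crowded, which contradicts \eqref{eqn_heavy}.

All words on the list of this crowded cube $R$ belong to $W_{3m}$. By \eqref{eqn_psi}, $g(z)\ge L|R|\psi_R(z)\ge5^{-n}L$. Proposition \ref{prop_bet} is proved.\qed

\section{Construction of sets of p-measure zero}\label{sec_sets}

\subsection{Stages}
Define
\[
m_1=4,\quad m_{k+1}=2^{m_k^2},\qquad h_1=0,\quad h_{k+1}=4m_k.
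\]
\emph{Stage $k$} consists of the integers $j$ with $h_k<j\le4m_k$. For such $j$, put
\[
s_j:=\frac{\max(j-m_k,0)}{m_k}\in[0,3].
\]
Thus $s_j$ pauses at $0$ until $j=m_k$, and then increases in steps of $1/m_k$.

We write $X\lessapprox Y$ if for each $\eps>0$ we have $X\le C_\eps m_k^\eps Y$, with $C_\eps$ independent of $k$. Since $h_k=4\sqrt{\log_2m_k}$ for $k\ge2$, every fixed power of $2^{h_k}$, $k^k$ or $\log m_k$ is $\lessapprox1$.

\begin{proposition}\label{prop_sum}
For each $k\ge k_0$, let $\Phi_k$ be a nonempty family of $\lessapprox1$ charts of depth $m_k$. Suppose that these families can be enumerated, and their charts evaluated, by one algorithm in time polynomial in $m_k$. Suppose also that, uniformly in $\phi\in\Phi_k$ and $y$,
\begin{equation}\label{eqn_flat_k}
\mu_\phi(B(y,2^{-m_k}))\lessapprox2^{-nm_k}.
\end{equation}
Then there is a p-computable martingale $d$ with the following property. Let $z\in\R^n$ and $0<\beta\le n$. Assume that for infinitely many $k$ there are $\phi\in\Phi_k$ and $\rho\in[2^{-3m_k},1]$ with
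\begin{equation}\label{eqn_dense_k}
\mu_\phi(B(z,\rho))\gtrapprox m_k^\beta\rho^n,
\end{equation}
where the constants may depend on $z$. Then $d^{(r)}(z)\to\infty$ and $\gamma_d(z)\ge\beta$.
\end{proposition}
\begin{proof}
Let $d_k$ be the average of $d_{\phi,L}$ over $\phi\in\Phi_k$ and $L\in\{1,2,4,\dots,m_k^n\}$, and put
\[
d:=\sum_{k\ge k_0}2^{-k}d_k.
\]
Let $Q\in\cQ_r$. The indices $k$ with $m_k<r$ are found in time $r^{O(1)}$, because $m_{k+1}<r$ exactly when $m_k^2<\log_2r$. For these $k$, Proposition \ref{prop_bet} computes $d_k(Q)$ in time $r^{O(1)}$. For all other $k$ we have $d_k(Q)=1$, and these terms form a geometric series. So $d(Q)$ is computable exactly in polynomial time.

Fix $0<\eps<\beta/2$, and take a large $k$ for which \eqref{eqn_dense_k} holds. Let $A=m_k^\eps$, and let $L$ be the power of two with $m_k^{\beta-\eps}\le L<2m_k^{\beta-\eps}$. The hypotheses of Proposition \ref{prop_bet}\eqref{item_gain} are satisfied, and $d_{\phi,L}$ has weight $\gtrapprox1$ in $d$. Therefore
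\[
d^{(r)}(z)\gtrapprox m_k^{\beta-2\eps}\quad\text{for all }r\ge3m_k.
\]
Both conclusions follow, the second by taking $r=3m_k$ and letting $\eps\to0$.
\end{proof}

\subsection{Affine graphs}
Lines and hyperplanes can be treated together. Write $n=a+b$ with $a,b\ge1$. A sequence of pairs $(\alpha_k,\theta_k)_{k\ge1}$ of affine functions $\R^a\to\R$ is \emph{admissible} if their coefficients are integers of size $O(k^3)$ and $\alpha_k\ge1$ on $[-k,k]^a$. The sequence need not be computable. For $j$ in stage $k$, put
\[
\lambda_j:=\alpha_k+s_j\theta_k.
\]
Each sequence $\sigma=(\sigma_j)_{j\ge1}$ in $\{-1,1\}^b$ then defines an affine map $\R^a\to\R^b$,
\[
Y_\sigma(x):=\sum_{j\ge1}2^{-j}\lambda_j(x)\sigma_j.
\]

\begin{theorem}\label{thm_graph}
There is a p-computable martingale $d$, depending only on $a$ and $b$, with the following property. Take any admissible sequence, any $\sigma$, and any $x\in\R^a$ such that
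\begin{equation}\label{eqn_sign}
\alpha_k(x)+\theta_k(x)\le0\quad\text{for infinitely many }k.
\end{equation}
Then $z=(x,Y_\sigma(x))$ satisfies $d^{(r)}(z)\to\infty$ and $\gamma_d(z)\ge b$.
\end{theorem}
\begin{proof}
We apply Proposition \ref{prop_sum}, writing $m=m_k$.

\emph{The charts.} Consider all choices of $k$ pairs $(\alpha_i,\theta_i)_{i\le k}$ with integer coefficients in $[-k^4,k^4]$ and with $\alpha_k\ge1$ on $[-k,k]^a$. There are $k^{O(k)}\lessapprox1$ choices, and each determines $\lambda_1,\dots,\lambda_{4m}$. Write the letters of $w\in\Sigma^{4m}$ as $(\tau_j,\sigma'_j)\in\{-1,1\}^a\times\{-1,1\}^b$. For each choice, put into $\Phi_k$ the map
\[
\phi(w):=\Bigl(x_w,\ \sum_{j\le4m}2^{-j}\lambda_j(x_w)\sigma'_j\Bigr),\qquad x_w:=k\sum_{j\le4m}2^{-j}\tau_j.
\]
It can be evaluated in time polynomial in $m$. On $[-k,k]^a$, the functions $\lambda_j$ have size $O(k^5)$ and Lipschitz constant $O(k^4)$. So \eqref{eqn_chart} holds with $O(k^5)$ in place of $m$, and $\phi$ is a chart once $k\ge k_0(n)$. Note that $x_w$ is uniformly distributed on the centres of a subdivision of $[-k,k]^a$ into cubes of side $2k2^{-4m}$.

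\emph{Proof of \eqref{eqn_flat_k}.} The image of $\phi$ has diameter $O(k^5)$. So it is enough to bound the probability that $\phi(w)$ lies in a given ball of $\R^n$ of radius $2^{-m}$. The condition on $x_w$ has probability $\lesssim2^{-am}$. Now fix all $\tau_j$, and all $\sigma'_j$ except those with $h_k<j\le m$. For these $j$ we have $\lambda_j(x_w)=\alpha_k(x_w)\ge1$. Hence the $2^{b(m-h_k)}$ possible values of the second component of $\phi(w)$ are $2^{1-m}$-separated, and at most $2^b$ of them are allowed. The probability is therefore $\lesssim2^{bh_k}2^{-nm}\lessapprox2^{-nm}$.

\emph{Proof of \eqref{eqn_dense_k}.} Fix the admissible sequence, $\sigma$ and $x$, and let constants depend on them. Take a large $k$ as in \eqref{eqn_sign}. Then $|x|\le k$, and the first $k$ pairs of the sequence define a chart $\phi\in\Phi_k$.

The numbers $\lambda_j(x)$, $m\le j\le4m$, form an arithmetic progression with difference $O(k^3/m)$. Also $\lambda_m(x)>0\ge\lambda_{2m}(x)$. So there is $J\in[m,2m]$ with
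\[
|\lambda_{J+i}(x)|\lesssim(i+1)k^3/m,\qquad0\le i\le4m-J.
\]
For $j>4m$ we use the trivial bound $|\lambda_j(x)|\lesssim j^3$. With $\delta:=2^{-J}/m$, this gives
\begin{equation}\label{eqn_pinch}
\sum_{j>J}2^{-j}|\lambda_j(x)|\lesssim k^3\delta+m^32^{-4m}\lesssim k^3\delta.
\end{equation}
Consider the words $w$ with $\sigma'_j=\sigma_j$ for all $j\le J$ and $|x_w-x|\le\delta$. Since $\delta\ge2k2^{-4m}$, they have probability
\[
\gtrsim2^{-bJ}(\delta/k)^a=k^{-a}m^b\delta^n.
\]
By \eqref{eqn_pinch} and the Lipschitz bound for $\lambda_j$, they all satisfy $|\phi(w)-z|\le\rho:=Ck^4\delta$. For large $k$ we have $2^{-3m}\le\rho\le1$, so \eqref{eqn_dense_k} holds with $\beta=b$.
\end{proof}

\subsection{Lines}
\begin{proof}[Proof of Theorem \ref{thm_main}]
Apply Theorem \ref{thm_graph} with $a=1$, $b=n-1$ and
\[
\alpha_k(x)=x+k+1,\qquad\theta_k(x)=-2k-2.
\]
This sequence is admissible, and \eqref{eqn_sign} holds for every $x\in\R$. Each $\lambda_j$ has slope $1$. So the graph of $Y_\sigma$ is a full line with direction $(1,\sum_j2^{-j}\sigma_j)$, and these directions fill $\{1\}\times[-1,1]^{n-1}$. The coefficients of $Y_\sigma$ depend continuously on $\sigma$, which ranges over a compact space. Hence the union $K_1$ of the graphs is closed.

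Every direction has a representative in which a coordinate of largest absolute value equals $1$. So the union $K$ of the $n$ images of $K_1$ under cyclic permutations of the coordinates contains a line in every direction. The sum of the $n$ correspondingly permuted martingales has the required properties.
\end{proof}

\subsection{Hyperplanes}
\begin{proof}[Proof of Theorem \ref{thm_Nikodym}]
Let $d$ be given by Theorem \ref{thm_graph} with $a=n-1$, $b=1$. Write $P=(u,v)\in\R^{n-1}\times\R$. Let $e_1,e_2,\dots$ run periodically through the standard basis vectors of $\R^{n-1}$ and their negatives. The sequence
\[
\alpha_k(x)=4k,\qquad\theta_k(x)=k^2e_k\cdot x-\lfloor k^2e_k\cdot u\rfloor
\]
is admissible. If $x\ne u$, then $e_k\cdot(x-u)=-|x-u|$ for infinitely many $k$. For all large such $k$,
\[
\alpha_k(x)+\theta_k(x)\le4k+1-k^2|x-u|\le0.
\]
So \eqref{eqn_sign} holds for every $x\ne u$.

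We now choose $\sigma$. Since $0\le\theta_k(u)<1$, the numbers $\lambda_j(u)$ are nondecreasing within stage $k$ and stay in $[4k,4k+3]$ there. They are therefore nondecreasing for all $j$. Put $c_j=2^{-j}\lambda_j(u)$ and $T_j=\sum_{i>j}c_i$. Then $0<c_j\le T_j$, $T_0\ge4$ and $T_j\to0$.

Start with $v_0=v-\lfloor v\rfloor$, so that $|v_0|\le T_0$. Given $|v_{j-1}|\le T_{j-1}=c_j+T_j$, choose $\sigma_j=\pm1$ with $\sigma_jv_{j-1}\ge0$, and put $v_j=v_{j-1}-\sigma_jc_j$. Then $|v_j|\le\max(c_j,T_j)=T_j$. In the limit, $Y_\sigma(u)=v_0$.

The graph $H$ of $\lfloor v\rfloor+Y_\sigma$ is thus a hyperplane through $P$, and its other points have $x\ne u$. Since $d^{(r)}$ is $\Z^n$-periodic, Theorem \ref{thm_graph} completes the proof.
\end{proof}

\subsection{Circles}
The exponent doubles here because the circles meet tangentially, as in \cite{KW,YZ}. Let $n=2$, and write $\|\cdot\|$ for the Euclidean norm.

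\begin{proof}[Proof of Theorem \ref{thm_circle}]
The map $\omega(t)=(\cos(4\arctan t),\sin(4\arctan t))$ is a rational function of $t$ with rational coefficients. It sends $[-1,1]$ onto the unit circle. Its speed is at most $4$ everywhere, and at least $2$ on $[-1,1]$. Put $\omega_j=0$ if $s_j=0$, and $\omega_j=\omega(2s_j-1)$ otherwise. For a sequence of signs $\sigma$, let $C_\sigma$ be the circle with centre and radius
\[
c_\sigma=-\sum_j2^{-j}\sigma_j\omega_j,\qquad R_\sigma=2+\sum_j2^{-j}\sigma_j.
\]
The radii $R_\sigma$ fill $[1,3]$, so the circles $2^lC_\sigma$, $l\in\Z$, have every positive radius. We apply Proposition \ref{prop_sum} to their points, again writing $m=m_k$.

\emph{The charts.} For $w=(\tau_j,\sigma'_j)_{j\le4m}$, put $\sigma'_j=0$ for $j>4m$. Define $c_w,R_w$ by the formulas above with $\sigma'$ in place of $\sigma$, and let $t_w=\sum_{j\le4m}2^{-j}\tau_j$. Let $\Phi_k$ consist of the maps
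\[
\phi_l(w)=2^l\bigl(c_w+R_w\,\omega(t_w)\bigr),\qquad|l|\le k.
\]
They can be evaluated in time polynomial in $m$. They satisfy \eqref{eqn_chart} with $O(2^k)$ in place of $m$, so they are charts for large $k$.

\emph{Proof of \eqref{eqn_flat_k}.} The image of $\phi_l$ has diameter $O(2^k)$. So it is enough to bound the probability that $c_w+R_w\omega(t_w)$ lies in a given disc of radius $2^{k+1-m}$. Fix all $\sigma'_j$ except those with $h_k<j\le m$. Since $\omega_j=0$ for these $j$, the centre $c_w$ is now fixed. The $2^{m-h_k}$ possible radii are $2^{1-m}$-separated, so only $O(2^k)$ of the circles meet the disc. For each of them, $R_w\ge1$, and the required condition on $t_w$ has probability $O(2^{k-m})$. The total probability is $\lessapprox2^{-2m}$.

\emph{Proof of \eqref{eqn_dense_k}.} Fix $l$ and a point $z=c_\sigma+R_\sigma u$ of $C_\sigma$, where $\|u\|=1$. Let $k\ge|l|$ be large. There is $J\in(m,2m]$ with
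\[
\|u-\omega_{J+i}\|\lesssim(i+1)/m,\qquad0\le i\le4m-J.
\]
Put $\delta=2^{-J}/m^2$, so that $\delta\ge2^{-3m}$. If $\sigma'_j=\sigma_j$ for all $j\le J$, then
\[
z-c_w=R_wu+V,\qquad V=\sum_{j>J}2^{-j}(\sigma_j-\sigma'_j)(u-\omega_j).
\]
For $J<j\le4m$, the vector $\omega_j$ has length one, so $u\cdot(u-\omega_j)=\frac12\|u-\omega_j\|^2$. The terms with $j>4m$ contribute $O(2^{-4m})$ to $V$. Hence
\[
\|V\|\lesssim2^{-J}/m,\qquad|u\cdot V|\lesssim\sum_{i\ge1}2^{-J-i}\frac{(i+1)^2}{m^2}+2^{-4m}\lesssim\delta.
\]
Expanding $\|R_wu+V\|^2$ and using $1\le R_w\le3$, we obtain $\|z-c_w\|=R_w+O(\delta)$. So $c_w+R_w\omega(t)$ is within $O(\delta)$ of $z$ for some $t\in[-1,1]$ depending only on $\sigma'$. Given $\sigma'$, the event $|t_w-t|\le\delta$ has probability $\gtrsim\delta$. With $\rho=C2^k\delta\in[2^{-3m},1]$, it follows that
\[
\mu_{\phi_l}(B(2^lz,\rho))\gtrsim2^{-J}\delta=m^2\delta^2\gtrapprox m^2\rho^2.
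\]
This is \eqref{eqn_dense_k} at the point $2^lz$, with $\beta=2$.
\end{proof}

\section{Appendix}
We prove Theorem \ref{thm_upper} by the grouping of scales that Keich \cite{Keich} used for Hausdorff measures. For $e\in S^1$, let $\mathcal K_\delta f(e)$ be the supremum of the averages of $|f|$ over all $1\times2\delta$ rectangles whose side of length one is parallel to $e$. We use C\'ordoba's estimate \cite{Cordoba}, in the form given in \cite[Chapter 22]{Mattila}:
\begin{equation}\label{eqn_Cordoba}
\|\mathcal K_\delta f\|_{L^2(S^1)}\lesssim(\log\delta^{-1})^{1/2}\|f\|_{L^2(\R^2)},\qquad0<\delta\le1/2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
We may assume that $d([0,1)^2)=1$. Fix $\eps>0$, and let
\[
E_k=\{z\in\R^2:d^{(r)}(z)\ge r^{1+\eps}\text{ for some }2^k\le r<2^{k+1}\}.
\]
This is a periodic union of dyadic squares of side $\delta_k=2^{-2^{k+1}}$. The maximal inequality for nonnegative martingales gives $|E_k\cap[0,1)^2|\le2^{-k(1+\eps)}$. Let $f_k$ be the indicator function of the part of the closed $\delta_k$-neighbourhood of $E_k$ inside $[-3,3]^2$. Then $\|f_k\|_2^2\lesssim2^{-k(1+\eps)}$, and \eqref{eqn_Cordoba} yields
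\[
\sum_k\|\mathcal K_{\delta_k}f_k\|_{L^2(S^1)}\lesssim\sum_k2^{-k\eps/2}<\infty.
\]
So $\sum_k\mathcal K_{\delta_k}f_k(e)<\infty$ for almost every $e$.

Fix such an $e$ and any unit segment $I$ parallel to $e$. By periodicity we may assume that the midpoint of $I$ lies in $[0,1)^2$. Averaging $f_k$ over the $1\times2\delta_k$ rectangle with axis $I$ shows that $I\cap E_k$ has length at most $\mathcal K_{\delta_k}f_k(e)$. By the Borel--Cantelli lemma, almost every $z\in I$ lies in only finitely many $E_k$, and then $\gamma_d(z)\le1+\eps$. Finally, let $\eps\to0$ along a sequence.
\end{proof}

{\it Remark.} In Theorem \ref{thm_main}, polynomial time cannot be replaced by finite memory. Read the pairs of binary digits of $z\in\R^2$ as one sequence over four symbols. By Schnorr and Stimm \cite{SS}, no finite-state gambler succeeds on a normal sequence, while on any other sequence some finite-state gambler with rational bets has exponentially large capital infinitely often. Apply Theorem \ref{thm_upper} to a convergent weighted sum of the countably many gamblers with rational bets. It follows that, in almost every direction, every line contains points at which no finite-state gambler succeeds.

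\subsection{Open problems}
Two questions about the speed of success remain.
\begin{enumerate}
\item Our martingales reach their growth exponents along the sparse sequence $r=3m_k$. Is there a p-computable martingale with $d^{(r)}(z)\ge r^{1-o(1)}$ for all large $r$, at every point of a plane set containing a line in every direction?
\item We have proved optimality of the exponent only for lines in the plane. We expect that the exponent $n-1$ in Theorem \ref{thm_main} and the exponent $2$ in Theorem \ref{thm_circle} are optimal as well.
\end{enumerate}

\begin{thebibliography}{LMW25}

\bibitem[Bes64]{Bes} A.~S. Besicovitch, On fundamental geometric properties of plane line-sets, \emph{J. London Math. Soc.} 39 (1964), 441--448.

\bibitem[BP17]{BP} C.~J. Bishop and Y.~Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem[BR68]{BR} A.~S. Besicovitch and R.~Rado, A plane set of measure zero containing circumferences of every radius, \emph{J. London Math. Soc.} 43 (1968), 717--719.

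\bibitem[C\'or77]{Cordoba} A.~C\'ordoba, The Kakeya maximal function and the spherical summation multipliers, \emph{Amer. J. Math.} 99 (1977), 1--22.

\bibitem[Dav52]{Davies} R.~O. Davies, On accessibility of plane sets and differentiation of functions of two real variables, \emph{Proc. Cambridge Philos. Soc.} 48 (1952), 215--232.

\bibitem[Fal86]{Falconer} K.~J. Falconer, Sets with prescribed projections and Nikodym sets, \emph{Proc. London Math. Soc.} (3) 53 (1986), 48--64.

\bibitem[JL95]{JL} D.~W. Juedes and J.~H. Lutz, Weak completeness in $\mathrm E$ and $\mathrm E_2$, \emph{Theoret. Comput. Sci.} 143 (1995), 149--158.

\bibitem[Kei99]{Keich} U.~Keich, On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$, \emph{Bull. London Math. Soc.} 31 (1999), 213--221.

\bibitem[Kin68]{Kinney} J.~R. Kinney, A thin set of circles, \emph{Amer. Math. Monthly} 75 (1968), 1077--1081.

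\bibitem[KW99]{KW} L.~Kolasa and T.~Wolff, On some variants of the Kakeya problem, \emph{Pacific J. Math.} 190 (1999), 111--154.

\bibitem[LL15]{LL} J.~H. Lutz and N.~Lutz, Lines missing every random point, \emph{Computability} 4 (2015), 85--102.

\bibitem[LMW25]{LMW} N.~Lutz, S.~P. Martin and R.~White, Lines in every direction with no ee-random points, arXiv:2507.05475, 2025.

\bibitem[Lut92]{Lutz} J.~H. Lutz, Almost everywhere high nonuniform complexity, \emph{J. Comput. System Sci.} 44 (1992), 220--258.

\bibitem[Mat15]{Mattila} P.~Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem[Nik27]{Nikodym} O.~Nikodym, Sur la mesure des ensembles plans dont tous les points sont rectilin\'eairement accessibles, \emph{Fund. Math.} 10 (1927), 116--168.

\bibitem[Saw87]{Sawyer} E.~Sawyer, Families of plane curves having translates in a set of measure zero, \emph{Mathematika} 34 (1987), 69--76.

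\bibitem[SS72]{SS} C.~P. Schnorr and H.~Stimm, Endliche Automaten und Zufallsfolgen, \emph{Acta Informatica} 1 (1972), 345--359.

\bibitem[Vil39]{Ville} J.~Ville, \emph{\'Etude critique de la notion de collectif}, Gauthier-Villars, Paris, 1939.

\bibitem[YZ24]{YZ} T.~Yang and Y.~Zhong, Construction of a curved Kakeya set, arXiv:2408.01917, 2024.

\end{thebibliography}

\end{document}
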